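\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\bt}{\mathbb T}
\newcommand{\cc}{\mathcal C}
\newcommand{\cg}{\mathcal G}
\newcommand{\ci}{\mathcal I}
\newcommand{\tcb}{\breve{\mathcal B}}
\newcommand{\hx}{{\mathfrak b}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\ual}{\underline\alpha}
\newcommand{\cd}{\vartheta}
\newcommand{\xt}{X^{(T)}}
\newcommand{\mt}{M^{(T)}_\hx}
\newcommand{\Ht}{H^{(T)}}
\newcommand{\tmin}{\check T}
\newcommand{\Uone}{\mathrm U(1)}
\newcommand{\ur}{\mathrm U(1)^{r_0}}
\newcommand{\hol}{\mathrm{Hol}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ff}{\mathbf f}
\newcommand{\qq}{\mathbf q}
\newcommand{\oG}{\overline G}
\newcommand{\inv}{^{-1}}

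\begin{document}

\title{Gluing monopoles over long necks\\without decay estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fr\o yshov's gluing theorem for Seiberg--Witten
monopoles, reducible limits included. Surjectivity of the ungluing map is
reduced to a perturbation problem in one fixed Banach space. Injectivity is
proved by rescaling the difference of two monopoles in a gauge chosen band by
band.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the gluing theorem of
Fr\o yshov \cite{Fr2}, see also \cite[Part~2]{Fr3}. Let $\xt$ be obtained from
a $4$--manifold $X$ with tubular ends by joining pairs of ends to form long
necks. The theorem identifies an open part of the monopole moduli space over
$\xt$ with the product of a torus and a precompact regular part of the moduli
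space over $X$. The identification is an explicit \emph{ungluing map}, made
from restriction to a compact set and from the holonomies through those necks
whose limit is reducible.

Gluing theory goes back to Taubes \cite{T}. Accounts for instantons can be
found in Donaldson--Kronheimer \cite{DK} and Donaldson \cite{D}, and for
monopoles in Nicolaescu \cite{N} and Safari \cite{Sa}. The usual procedure is
to correct an approximate solution by means of a right inverse which is bounded
independently of the neck length, and then to show that no solutions have been
missed. Kronheimer--Mrowka \cite[Chapters~18, 19]{KM} instead put the small
solutions on a long cylinder in a standard gauge, parametrize them by spectral
boundary data uniformly in the length, and form a fibre product; see also
Lin--Ruberman--Saveliev \cite{LRS}.

The only proof known to us of the theorem considered here is Fr\o yshov's,
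which is of the first kind. It splices right inverses over $X$ and over
weighted cylinders, and applies a quantitative inverse function theorem twice,
with bounds on second derivatives. The second application needs the addition
formula for the index and produces a ball of exponentially small radius.
Exponential decay estimates on the necks are then used to place a given
monopole in that ball.

None of these steps occurs below, nor does any boundary value problem on a long
cylinder. For surjectivity we move the equation from $\xt$ to $X$, where it
becomes a $C^1$--small perturbation of a fixed submersion. For injectivity we
compare two monopoles modulo gauge on each band of bounded length, choose a
band where their weighted distance is nearly maximal, and divide their
difference by the distance there. The limit solves the linearized equation over
$X$ or over a cylinder. In both cases it is an infinitesimal gauge
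transformation, so the distance could have been made smaller. At a reducible
limit this argument would fail because of the stabilizer $\Uone$. We repair it
by including parallel transport along the neck in the definition of the
distance, and this is where the holonomy enters. Finally, a bijective
submersion is a diffeomorphism, so no dimensions have to be computed.

Several ingredients are borrowed. The combination of a sharp and a slowly
varying cut-off is familiar from \cite[Section~7.2]{DK}, and equations on the
separate pieces replace the glued equation in Hutchings--Taubes \cite{HT}.
Passing to a limit over a piece or over a cylinder is Floer's method for
linear estimates \cite{Fl}, and normalizing the difference of two solutions is
a standard way to prove uniqueness in singular perturbation problems. The
patching of gauge transformations is an abelian case of Uhlenbeck's \cite{U}.
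The neighbourhoods $V_m$ and the use of the Chern--Simons--Dirac functional in
Subsection~\ref{subsec:inj} are adapted from \cite{Fr2}.

No result of \cite{Fr2} is used. The foundational facts that we take from
\cite{Fr1} are listed in Subsection~\ref{subsec:background}. We do not discuss
the results of \cite{Fr2} on orientations and parametrized moduli spaces.

\section{The gluing theorem}

\subsection{Statement of theorem}

The setting is that of \cite[Subsection~1.4]{Fr1}, except that conditions
(B1), (B2), (C) there are not imposed. Thus $X$ is a spin$^c$ Riemannian
$4$--manifold with tubular ends
\[\R_+\times(\pm Y_j),\quad j=1,\dots,r,\qquad
\R_+\times Y'_k,\quad k=1,\dots,r',\]
whose cross-sections are closed and connected. Each component of $X$ is to have
an end of the first kind. Truncating all ends at $t$ gives a compact manifold
$X_{:t}$. For $T=(T_1,\dots,T_r)$, remove the parts $t\ge2T_j$ from the $j$'th
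pair of ends to obtain $X^{\{T\}}$, and identify $(t,y)$ in one end of the pair
with $(2T_j-t,y)$ in the other. We write $\pi:X^{\{T\}}\to\xt$ for the quotient
map and set $\tmin=\min_jT_j$. A compact subset of $X$ is regarded as a subset
of $\xt$ as soon as $\tmin$ is large enough.

Let $\al_j,\al'_k$ be non-degenerate critical points of the
Chern--Simons--Dirac functionals $\cd$ of $Y_j,Y'_k$, with $\al_j$ reducible
precisely when $j\le r_0$. The translation invariant monopole defined by a
critical point $\al$ is denoted $\ual$. Let $S_o=(A_o,\Phi_o)$ be a smooth
configuration over $X$ equal to $\ual_j,\ual'_k$ over the respective ends, and
$S'_o=(A'_o,\Phi'_o)$ the induced configuration over $\xt$. Fix $p>4$ and a
weight function $w$ equal to $\sigma_jt$ on the $j$'th pair of ends and to
$\sigma'_kt$ on $\R_+\times Y'_k$. The constants $\sigma_j,\sigma'_k$ are small
and non-negative, and they are positive at reducible limits. Set
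\[\cc=S_o+L^{p,w}_1,\qquad\|s\|_{L^{p,w}_1}=\|e^ws\|_{L^p_1}.\]
Define $\cc'$ over $\xt$ in the same way, using $S'_o$ and the weights on the
remaining ends. Gauge transformations are of class $L^p_{2,\loc}$ and act by
$u(A,\Phi)=(A-u\inv du,u\Phi)$.

For $j\le r_0$ choose $y_j\in Y_j$ and smooth paths
$\ga_j^\pm:[-1,\infty)\to X$ which map $[-1,0]$ into $X_{:0}$ and are given by
$t\mapsto(t,y_j)\in\R_+\times(\pm Y_j)$ for $t\ge0$. Their initial points
$o_j^\pm$, which may coincide, form a finite set $\hx$. Following $\ga_j^+$ to
the middle of the neck and then $\ga_j^-$ backwards gives a path $\ga_j$ in
$\xt$ from $o_j^+$ to $o_j^-$.

Let $\cg_\hx$ be the group of gauge transformations which equal $1$ on $\hx$
and take some, hence every, element of $\cc$ into $\cc$. Let $M_\hx$ be the
space of monopoles in $\cc$ modulo $\cg_\hx$. Define $\cg'_\hx$ and $\mt$ over
$\xt$ similarly. The group $\cg_\hx$ acts freely, because a component of $X$
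which misses $\hx$ has an end with irreducible limit. The torus
$\bt=\mathrm{Map}(\hx,\Uone)$ acts on both moduli spaces. The formula
\[\hol_j(A,\Phi)=\exp\Bigl(-\int_{\ga_j}(A-A'_o)\Bigr)\]
defines a map $\hol:\mt\to\ur$. It is equivariant if $u\in\bt$ acts on the
$j$'th factor as multiplication by $u(o_j^-)u(o_j^+)\inv$.

Let $K\subset X$ be a compact submanifold of codimension $0$ containing $\hx$.
We denote by $\tcb_\hx(K)$ the space of $L^p_1$ configurations over $K$ modulo
restrictions of elements of $\cg'_\hx$. These restrictions are exactly the
gauge transformations which equal $1$ on $\hx$ and whose class in
$H^1(K;\mathbb Z)$ extends to a class over $\xt$ vanishing on each $Y'_k$. The
space is therefore independent of $T$ and agrees with the one in \cite{Fr2}.
The part with trivial stabilizer is denoted $\tcb^*_\hx(K)$.

Let $G\subset M_\hx$ be open and $\bt$--invariant, and suppose that $\oG$ is a
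compact set of regular points.

\begin{defn}
A \emph{kv-pair} $(K,V)$ consists of a submanifold $K$ as above which meets all
components of $X$, and a $\bt$--invariant open set $V\subset\tcb_\hx(K)$ such
that $\omega|_K\in V$ for all $\omega\in\oG$. We write $(K',V')\le(K,V)$ if
$K\subset K'$ and restriction maps $V'$ into $V$.
\end{defn}

Fix a kv-pair $(K,V)$ such that $V\subset\tcb^*_\hx(K)$ and such that $K$ has
connected intersection with each component of $X$ that meets $\hx$. Fix also a
smooth $\bt$--equivariant map $q:V\to M_\hx$ with $q(\omega|_K)=\omega$ for
$\omega\in\oG$. Every kv-pair $(K',V')\le(K,V)$ then determines
\begin{gather*}
\Ht=\{\omega\in\mt:\omega|_{K'}\in V'\},\\
\qq:\Ht\to M_\hx,\quad\qq(\omega)=q(\omega|_K),
\end{gather*}
and the $\bt$--equivariant ungluing map $\ff=(\qq,\hol)$.

\begin{thm}[Fr\o yshov]\label{thm:main}
Let the perturbation parameters be admissible for $(\al'_1,\dots,\al'_{r'})$.
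Then some kv-pair $(\tilde K,\tilde V)\le(K,V)$ has the following property. For
each kv-pair $(K',V')\le(\tilde K,\tilde V)$ and all sufficiently large
$\tmin$, every point of $\qq\inv G$ is regular and
\[\ff:\qq\inv G\to G\times\ur\]
is a diffeomorphism.
\end{thm}

\emph{Remarks.} 1. Admissibility is used only through (F4) below.

2. In \cite{Fr2} it is also assumed that certain classes
$\lambda_j\tilde\eta_j$, $\lambda'_k\tilde\eta'_k$ on the cross-sections extend
to a class on the glued manifold. We will not need this assumption.

\medskip
Proposition~\ref{prop:surj} will show that every point of $\oG\times\ur$ has a
regular preimage at which $\ff$ is a submersion, and
Proposition~\ref{prop:inj} that it has no other preimage.

\subsection{Background results}\label{subsec:background}

By a \emph{tube} we mean a neck or an end. We write $Y$ and $\al$ for its
cross-section and its chosen critical point, and call the tube reducible if
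$\al$ is. A \emph{band} is a subset $[a,b]\times Y$ of a tube, and a
\emph{slice} is a subset $\{t\}\times Y$. The \emph{drop} of a configuration
$S$ across the band is $\cd(S_a)-\cd(S_b)$, where $S_t$ is the restriction to a
slice. The \emph{depth} of a point or a set is its distance from $X_{:0}$. The
infinitesimal gauge action at $S=(A,\Phi)$ is $\ci_Sf=(-df,f\Phi)$, where $f$
is imaginary valued. We quote four facts from \cite{Fr1}.

\medskip
\noindent\textbf{(F1) The equations} \cite[Section~3]{Fr1}. Monopoles are the
zeros of smooth equivariant maps $\Theta:\cc\to L^{p,w}$ over $X$ and $\Theta'$
over $\xt$. These are the usual Seiberg--Witten maps, with two terms added to
the curvature equation. The first is a fixed $2$--form, translation invariant
on the tubes. The second is a gauge invariant term $\mm(S)$ given by the
perturbation parameters. Its value over $X_{:t}$, or over a slice, depends only
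on the restriction of $S$ to the $1$--neighbourhood of that set, by the same
rule on $X$ as on $\xt$. As a map $L^p_1(X_{:t+1})\to L^p(X_{:t})$ it is smooth
with compact derivative. It vanishes on a slice if $S$ is sufficiently
$L^p_1$--close to $\ual$ on the $1$--neighbourhood of the slice.

\medskip
\noindent\textbf{(F2) Regular points} \cite[Sections~2, 3]{Fr1}. A monopole $S$
is regular if $D\Theta(S)$ is onto. This is an open condition. Near a regular
point with trivial stabilizer the moduli space is a finite-dimensional manifold
with tangent space $\ker D\Theta(S)/\ci_S(\mathrm{Lie}\,\cg_\hx)$. The same
holds over $\xt$.

\medskip
\noindent\textbf{(F3) Critical points} \cite[Sections~3, 6.1]{Fr1}. The number
$\cd(S_t)$ depends continuously on $S$ in the $L^p_1$ topology of a band
containing the slice. Over $\R\times Y$, the linearized equation at $\ual$ for
$\xi=c\,dt+x(t)$ is
\begin{equation}\label{eqn:lin}
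\dot x+H_\al x+\ci_\al c=0.
\end{equation}
Here $H_\al$ is the Hessian of $\cd$. It is symmetric, $H_\al\ci_\al=0$, and the
$L^2$--orthogonal complement of the closed subspace $\mathrm{im}\,\ci_\al$ has
an orthonormal basis of smooth eigenvectors of $H_\al$, with discrete spectrum.
Non-degeneracy means that none of these eigenvalues is zero. It implies that a
critical point which is sufficiently $L^2$--close to the gauge orbit of $\al$
lies in that orbit.

\medskip
\noindent\textbf{(F4) Admissibility and local compactness}
\cite[Section~4, Definition~7.3]{Fr1}. If the perturbation parameters are
admissible, there is a $t_0$ such that monopoles in $\cc'$, for $\tmin\ge t_0$,
have non-negative drop across all bands of depth at least $t_0$. Moreover,
consider a sequence of such monopoles and bands, and translate the bands to
$[-l_n,l_n]\times Y$. If $l_n\to\infty$ and the drops tend to $0$, then after
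gauge transformations a subsequence converges in $L^p_{1,\loc}(\R\times Y)$ to
$\underline\beta$ for some critical point $\beta$.

\medskip
When $\mm=0$ the drop is the energy, and (F4) is the familiar statement that a
limit of zero energy is stationary. It involves no rate of convergence.

Since the weights are small, we can fix $\nu>0$, larger than all
$\sigma_j,\sigma'_k$, such that no $H_{\al_j}$ or $H_{\al'_k}$ has a non-zero
eigenvalue in $[-\nu,\nu]$.

We abbreviate $q([S|_K])$ to $q(S)$. The map $\omega\mapsto q(\omega|_K)$ has
derivative the identity on $G$, hence by continuity on $\oG$. Thus, by (F2), if
$[S_0]\in\oG$ then the sequence
\begin{equation}\label{eqn:exact}
\mathrm{Lie}\,\cg_\hx\xrightarrow{\ \ci_{S_0}\ }\ker D\Theta(S_0)
\xrightarrow{\ Dq\ }T_{[S_0]}M_\hx\longrightarrow0
\end{equation}
is exact. Note also that points of $\Ht$ have trivial stabilizer, because
$V\subset\tcb^*_\hx(K)$ and $K$ meets every component of $\xt$.

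\subsection{Surjectivity}\label{subsec:surj}

We will use the following form of Graves' theorem \cite{Gr}.

\begin{lemma}\label{lemma:graves}
For any bounded surjection $P:E\to F$ of Banach spaces there is a $c>0$ with
the following property. If $\Xi$ is a $C^1$ map from a ball
$B(x_0;\delta)\subset E$ to $F$ with $\|D\Xi-P\|\le c$, then $D\Xi$ is
everywhere onto and the image of $\Xi$ contains $B(\Xi(x_0);c\delta)$.
\end{lemma}

\begin{proof}
Choose $c$ so that each $y\in F$ has a preimage under $P$ of norm at most
$\|y\|/2c$. Given $y\in B(\Xi(x_0);c\delta)$, use such preimages to solve
$P(x_{k+1}-x_k)=y-\Xi(x_k)$ for $k=0,1,\dots$. Each step at least halves
$\|y-\Xi(x_k)\|$, so $x_k$ converges within the ball to a preimage of $y$.
Applying this to the linear map $D\Xi(x)$ shows that it is onto.
\end{proof}

Fix $(\omega_0,z)\in\oG\times\ur$. For $S=S_o+(a,\phi)\in\cc$ and $j\le r_0$
set
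\begin{equation}\label{eqn:h}
h_j(S)=\exp\Bigl(-\int_{\ga_j^+}a+\int_{\ga_j^-}a\Bigr).
\end{equation}
The integrals are bounded linear functionals of $a$, since $\sigma_j>0$ and
$L^p_1\subset L^\infty$. Near the monopoles representing $\omega_0$ we have the
smooth map
\[\Xi=(q,h,\Theta)\]
into $M_\hx\times\ur\times L^{p,w}$.

\begin{lemma}\label{lemma:S0}
There is a representative $S_0$ of $\omega_0$ such that
$\Xi(S_0)=(\omega_0,z,0)$ and $D\Xi(S_0)$ is onto.
\end{lemma}

\begin{proof}
For $j\le r_0$ let $g_j$ be a smooth real function which is supported in the
end $\R_+\times Y_j$ and equals $1$ far out. Since $\al_j$ is reducible,
$e^{ibg_j}\in\cg_\hx$ for $b\in\R$. Applied to a monopole, this transformation
multiplies $h_j$ by $e^{ib}$ and preserves all other components of $\Xi$. Hence
we can arrange that $h(S_0)=z$, and the image of $D\Xi(S_0)$ contains the
tangent space of $\ur$. The pair $(Dq,D\Theta)$ is onto by regularity and
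\eqref{eqn:exact}.
\end{proof}

Using a chart about $(\omega_0,z)$ we regard the target of $\Xi$ as a Banach
space.

We now transfer the equations from $\xt$ to $X$. Let $\chi:\R\to[0,1]$ be
smooth, with $\chi(t)=1$ for $t\le1$ and $\chi(t)=0$ for $t\ge3/2$. Let
$\chi_T$ be $\chi(t/T_j)$ on the $j$'th pair of ends and $1$ on the rest of
$X$. For sections $s$ over $X$ set
\[\Sigma s=\pi_*(\chi_Ts),\]
where $\pi_*$ denotes summation over the fibres of $\pi$. For a section $\eta$
over $\xt$ let $\Lambda\eta$ be zero where $t>T_j$ on the $j$'th pair of ends,
and $\pi^*\eta$ elsewhere. Then
\begin{equation}\label{eqn:fold}
\Sigma\Lambda=I,\qquad\|\Lambda\pi_*s\|_{L^{p,w}}\le2\|s\|_{L^{p,w}}.
\end{equation}
The inequality holds because $\Lambda\pi_*$ folds the region $T_j<t<2T_j$ onto
the region $0<t<T_j$ of the opposite end, where the weight is no larger.

For $S=S_o+s\in\cc$ set $S^T=S'_o+\Sigma s\in\cc'$ and
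\begin{gather*}
e_T(S)=\Theta'(S^T)-\Sigma\Theta(S),\\
\Xi_T(S)=\bigl(q(S),\,\hol(S^T),\,\Theta(S)+\Lambda e_T(S)\bigr).
\end{gather*}
When $\tmin$ is large we have $S^T=S$ over $K$, and therefore
\begin{equation}\label{eqn:key}
(I\times I\times\Sigma)\,\Xi_T(S)=(q,\hol,\Theta')(S^T).
\end{equation}

\begin{lemma}\label{lemma:C1}
As $S\to S_0$ and $\tmin\to\infty$ we have $\Xi_T(S)\to\Xi(S_0)$, and
$D\Xi_T(S)\to D\Xi(S_0)$ in operator norm.
\end{lemma}

\begin{proof}
Since $\Xi$ is $C^1$, it suffices to compare $\Xi_T$ with $\Xi$ at $S$. The
first components agree. The holonomy $\hol_j(S^T)$ is given by \eqref{eqn:h}
with $\chi_Ta$ in place of $a$. This changes the exponent by a linear
functional of norm $O(e^{-\sigma_jT_j})$.

For the third component let $\mu$ be the $L^p_1$ norm of $s$ over the parts
$t\ge T_j/4$ of the paired ends. Then $\mu\to0$ in the limit considered. Off
the necks, and at depth at most $T_j/2$ in the $j$'th neck, $\Sigma$ is the
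identity. So by (F1), $e_T(S)$ is supported in the parts of the necks of depth
at least $T_j/3$. When $\mu$ is small, $\mm(S^T)$ vanishes on these parts and
$\mm(S)$ vanishes on their preimages. The Seiberg--Witten map there has the
form $\ual_j+s\mapsto Ls+Q(s)$, with $L$ a first order linear operator and $Q$
pointwise quadratic, both translation invariant. Thus
\[e_T(S)=\pi_*([L,\chi_T]s)+Q(\Sigma s)-\Sigma Q(s)\]
on these parts. Since $|d\chi_T|\le C\tmin\inv$ and $|s|\le C\mu$ on the
preimages, we get the pointwise bounds
\[|e_T(S)|\le C(\tmin\inv+\mu)\,\pi_*|s|,\qquad
|De_T(S)\xi|\le C(\tmin\inv+\mu)\,\pi_*|\xi|,\]
with $C$ independent of $S$ and $T$. Now apply \eqref{eqn:fold}.
\end{proof}

\begin{prop}\label{prop:surj}
Let $(K',V')\le(K,V)$ be a kv-pair. If $\tmin$ is large then every point of
$\oG\times\ur$ is the image under $\ff$ of a regular point of $\Ht$ at which
$\ff$ is a submersion.
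\end{prop}

\begin{proof}
By compactness it is enough to treat a neighbourhood of $(\omega_0,z)$. Let $c$
be the constant of Lemma~\ref{lemma:graves} for $P=D\Xi(S_0)$. By
Lemma~\ref{lemma:C1} there is a ball $B$ about $S_0$ on which $[S|_{K'}]\in V'$
and $\|D\Xi_T-P\|\le c$ for all large $\tmin$. As
$\Xi_T(S_0)\to(\omega_0,z,0)$, there is a fixed neighbourhood $W$ of
$(\omega_0,z)$ such that $W\times\{0\}\subset\Xi_T(B)$ for all large $\tmin$.

Let $y\in W$ and choose $S\in B$ with $\Xi_T(S)=(y,0)$. For large $\tmin$ we
have $S^T=S$ over $K'$. By \eqref{eqn:key}, $S^T$ is a monopole which
represents a point of $\Ht$ with image $y$. Both $D\Xi_T(S)$ and $\Sigma$ are
onto. Differentiating \eqref{eqn:key}, we see that $(Dq,D\hol,D\Theta')$ is
onto at $S^T$. This says that $S^T$ is regular and that $\ff$ is a submersion
at $[S^T]$.
\end{proof}

\subsection{Injectivity}\label{subsec:inj}

All that we need to know about the linearized equation over a cylinder is the
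following.

\begin{lemma}\label{lemma:liouville}
Let $\al$ be one of the $\al_j,\al'_k$. If $\xi\in L^p_{1,\loc}(\R\times Y)$
solves \eqref{eqn:lin} and $|\xi|\le Ce^{\nu|t|}$, then $\xi=\ci_{\ual}f$ for
some $f\in L^p_{2,\loc}$.
\end{lemma}

\begin{proof}
Let $e\perp\mathrm{im}\,\ci_\al$ be an eigenvector of $H_\al$ with eigenvalue
$\lambda$. By \eqref{eqn:lin}, $\langle x(t),e\rangle$ is a multiple of
$e^{-\lambda t}$. It must vanish, since $|\lambda|>\nu$. Hence
$x(t)\in\mathrm{im}\,\ci_\al$ for all $t$, and \eqref{eqn:lin} becomes
$\dot x=-\ci_\al c$. Write $x(0)=\ci_\al f_0$ and set $f=f_0-\int_0^tc$. Then
$\xi=\ci_{\ual}f$. In particular $df\in L^p_{1,\loc}$, so $f\in L^p_{2,\loc}$.
\end{proof}

For a configuration $S=(A,\Phi)$ and a compact region $U$ set
\[\|s\|_{S,U}=\|s\|_{L^p(U)}+\|\nabla_As\|_{L^p(U)}.\]
This norm is preserved if one gauge transformation acts on both $S$ and $s$. By
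the inequalities of Kato and Sobolev it bounds $\sup_U|s|$, with a constant
independent of $S$.

Let $m$ be an integer with $K\subset X_{:m}$. Define
$V_m\subset\tcb_\hx(X_{:m})$ to be the set of those $\omega$ with
$\omega|_K\in V$ for which $\omega$ and $q(\omega|_K)$ have representatives $S$
and $\bar S$ satisfying
\[\|S-\bar S\|_{\bar S,X_{:m}}<1/m.\]
This set is open, because $q$ is continuous and projections to orbit spaces are
open maps. It is $\bt$--invariant and contains the restriction of $\oG$. So
$(X_{:m},V_m)$ is a kv-pair $\le(K,V)$.

\begin{prop}\label{prop:inj}
If the perturbation parameters are admissible, there is an $m$ such that the
map $\ff$ defined by $(X_{:m},V_m)$ is injective on $\qq\inv\oG$ for all large
$\tmin$.
\end{prop}

The proof will be given after three more lemmas. Suppose the proposition is
false. Then for each large $n$ there are $T(n)$ with $\tmin(n)>n$ and points
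\[[S_n]\neq[S'_n]\quad\text{in }M^{(T(n))}_\hx\]
which restrict to elements of $V_n$ and have the same image in $\oG\times\ur$.
After passing to a subsequence, their common $\qq$--value converges to some
$[S_0]\in\oG$, and so has representatives converging to $S_0$ in $\cc$. By the
definitions of $V_n$ and $\tcb_\hx$, we can choose the representatives
$S_n=(A_n,\Phi_n)$ and $S'_n=(A'_n,\Phi'_n)$ in $\cc'$ so that
\begin{equation}\label{eqn:conv}
S_n\to S_0,\quad S'_n\to S_0\qquad\text{in }L^p_{1,\loc}(X).
\end{equation}
From now on $n$ is large and constants are independent of $n$.

\begin{lemma}\label{lemma:tubes}
Fix a tube of the glued manifold. For infinitely many $n$ choose a slice in it,
with depth tending to $\infty$, and translate this slice to $\{0\}\times Y$.
Then after gauge transformations a subsequence of $S_n$ converges to $\ual$ in
$L^p_{1,\loc}(\R\times Y)$. The same holds for $S'_n$.
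\end{lemma}

\begin{proof}
Let $\Delta_n(t)$ be the drop of $S_n$ across the part of the tube of depth at
least $t$. For a neck this is the difference between the values of $\cd$ on the
two slices of depth $t$. For an end it is $\cd((S_n)_t)-\cd(\al)$. Since $S_0$
is asymptotic to $\al$, \eqref{eqn:conv} gives
\[\lim_{t\to\infty}\lim_{n\to\infty}\Delta_n(t)=0.\]
Drops are non-negative, so they tend to $0$ across any sequence of bands whose
depth tends to $\infty$. Hence (F4) yields a subsequence converging to some
$\underline\beta$.

It remains to identify $\beta$. Let $d$ be the $L^2$ distance to the gauge
orbit of $\al$. Choose $\eps>0$ so that all critical points with $d\le\eps$ lie
in that orbit. If $\beta$ does not, then $d>\eps$ on the chosen slices for
large $n$. By \eqref{eqn:conv} there are other slices, with depth tending
slowly to $\infty$, on which $d\to0$. In between there are slices with
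$d=\eps$, and their depth also tends to $\infty$. The first paragraph, applied
to these, produces a critical point with $d=\eps$. This is a contradiction.
\end{proof}

We will compare $S_n$ and $S'_n$ along one path for each reducible tube. For a
neck we take $\ga_j$. For a reducible end $\R_+\times Y'_k$ we fix a smooth path
$[-1,\infty)\to X$ which has the form $t\mapsto(t,y)$ for $t\ge0$ and starts at
a point $x$ with $x\in\hx$ or $\Phi_0(x)\ne0$. Here $\Phi_0$ is the spinor of
$S_0$. Every component of $X$ contains such a point, since $\cg_\hx$ acts
freely.

Along each of these paths $\ga$ define a $\Uone$--valued function $\theta_n$ of
the parameter by
\[\theta_n\inv d\theta_n=\ga^*(A'_n-A_n).\]
The initial value is $1$ if $\ga$ starts in $\hx$. Otherwise it is the phase of
$\langle\Phi_n(x),\Phi'_n(x)\rangle$, which is non-zero by \eqref{eqn:conv}.
(Hermitian products are linear in the first variable.) Thus $\theta_n$ records
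the values that an element of $\cg'_\hx$ taking $S'_n$ to $S_n$ would have
along $\ga$. Because $\hol(S_n)=\hol(S'_n)$,
\begin{equation}\label{eqn:ends}
\theta_n=1\quad\text{at both end-points of each }\ga_j.
\end{equation}

Fix $\tau$ so large that $X_{:\tau-2}$ contains $K$ and the images of $[-1,0]$
under the new paths. By Lemma~\ref{lemma:tubes} we may also assume that there
are constants $c,C>0$ such that every band $U$ of length between $1$ and $5$
and depth at least $\tau-1$ satisfies
\begin{equation}\label{eqn:tame}
\|\Phi_n\|_{S_n,U}\le C,\qquad
\max_U|\Phi_n|\ge c\quad\text{if the tube is irreducible.}
\end{equation}
Cover $X^{(T(n))}$ by $X_{:\tau}$ and by bands of length between $3$ and $5$,
so that neighbours overlap in a band of length $1$ and there are no other
intersections. We call these sets \emph{pieces}. For a compact region $U$ and a
gauge transformation $u$ over $U$ which equals $1$ on $\hx\cap U$, set
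\[N_n(u,U)=\|u(S'_n)-S_n\|_{S_n,U}
+\sup_{\ga(t)\in U}|u(\ga(t))-\theta_n(t)|.\]
The supremum is taken over all our paths, and is $0$ if none of them meets $U$.
The local distance between the two monopoles is
\[\rho_n(U)=\min_uN_n(u,U).\]
The minimum exists, since a minimizing sequence is bounded in $L^p_2$ and $N_n$
is weakly lower semicontinuous. If $S_n,S'_n$ are changed by gauge
transformations $v,v'$ equal to $1$ on $\hx$, then $\theta_n$ is multiplied by
$(v/v')\circ\ga$, and $\rho_n$ is unchanged.

\begin{lemma}\label{lemma:theta}
\textup{(i)} For fixed $W=X_{:t}$ with $t\ge\tau$, and $u|_\hx=1$, one has
\[N_n(u,W)\le C_t\|u(S'_n)-S_n\|_{S_n,W}.\]

\textup{(ii)} If $U$ is a piece in a reducible tube and $\ga(t_1)\in U$, then
for every $u$ over $U$,
\[\rho_n(U)\le C\|u(S'_n)-S_n\|_{S_n,U}
+|u(\ga(t_1))-\theta_n(t_1)|\cdot\|\Phi_n\|_{S_n,U}.\]

\textup{(iii)} The supremum of $\rho_n$ over all pieces tends to $0$.
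\end{lemma}

\begin{proof}
The logarithmic derivative of $\zeta=\theta_n/(u\circ\ga)$ is
$\ga^*(u(A'_n)-A_n)$. Over an interval of bounded length, the oscillation of
$\zeta$ is therefore at most a constant times $\sup|u(S'_n)-S_n|$.

(i) Each component of $\ga\inv(W)$ is an interval of bounded length containing
an end-point of $\ga$. If that point lies in $\hx$ then $\zeta=1$ there, by
definition or by \eqref{eqn:ends}. Otherwise $\zeta$ is there the phase of
$\langle\Phi_n(x),u(x)\Phi'_n(x)\rangle$. As $|\Phi_n(x)|$ is bounded below,
this phase is within $C|u\Phi'_n-\Phi_n|(x)$ of $1$.

(ii) Set $\zeta_1=\zeta(t_1)$ and estimate $N_n(\zeta_1u,U)$, using
\[\zeta_1u\Phi'_n-\Phi_n=\zeta_1(u\Phi'_n-\Phi_n)+(\zeta_1-1)\Phi_n.\]

(iii) It suffices to show that for any choice of pieces $U_n$, for infinitely
many $n$, a subsequence of $\rho_n(U_n)$ tends to $0$. If the depths are
bounded, use (i) with $u=1$ and \eqref{eqn:conv}. If not,
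Lemma~\ref{lemma:tubes} gives a subsequence and $u_n$ with
$\|u_n(S'_n)-S_n\|_{S_n,U_n}\to0$. This suffices in an irreducible tube. In a
reducible one we also have $\|\Phi_n\|_{S_n,U_n}\to0$, and (ii) applies.
\end{proof}

\begin{lemma}\label{lemma:patch}
There is a gauge transformation $v_n$ over $X^{(T(n))}$, equal to $1$ on $\hx$,
such that for every piece $U$,
\[N_n(v_n,U)\le C\sum_{U'\cap U\ne\emptyset}\rho_n(U'),\]
the sum being taken over pieces $U'$.
\end{lemma}

\begin{proof}
Choose a minimizer $u_U$ on each piece. On an overlap $O=U\cap U'$ set
$v=u_{U'}/u_U$ and $\delta=\rho_n(U)+\rho_n(U')$. By
Lemma~\ref{lemma:theta}\,(iii), $\delta$ is uniformly small. Comparing
connection parts gives $\|v\inv dv\|_{L^p_1(O)}\le C\delta$.

Moreover, $|v-1|\le C\delta$ at some point of $O$. In a reducible tube take a
point of the path, where $u_U$ and $u_{U'}$ are both within $\delta$ of
$\theta_n$. In an irreducible tube take a point where $|\Phi_n|\ge c$. At that
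point $|\Phi'_n|\ge c/2$ and
\[|v-1|\,|\Phi'_n|=|u_{U'}\Phi'_n-u_U\Phi'_n|\le C\delta.\]

Since $O$ is connected, it follows that $v=e^g$ with
$\|g\|_{L^p_2(O)}\le C\delta$. Let $\psi$ be a standard cut-off function on
$O$, equal to $0$ near $U\setminus O$ and to $1$ near $U'\setminus O$. Set
$v_n=u_Ue^{\psi g}$ on $O$, and $v_n=u_U$ on the part of $U$ outside the
overlaps. By \eqref{eqn:tame} the norms $\|u_U\Phi'_n\|_{S_n,O}$ are bounded.
So the modification on $O$ changes $N_n(\cdot,U)$ and $N_n(\cdot,U')$ by at
most $C\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inj}]
If $\rho_n$ vanished on all pieces then $v_n(S'_n)=S_n$. This would give
$v_n\in\cg'_\hx$ and $[S_n]=[S'_n]$. Hence $\rho_n$ is not identically zero.

Replace $S'_n$ by $v_n(S'_n)$. This is still a solution of the equations, and
we will no longer need it to lie in $\cc'$. By the last two lemmas,
\eqref{eqn:conv} remains true. In particular $v_n\inv dv_n\to0$ uniformly on
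$K$. So $v_n|_K$ is null-homotopic, and we still have $q(S'_n)=q(S_n)$.

\medskip
\emph{Step 1: Rescaling.} For each piece set
\[\kappa_n(U)=\nu\min(\mathrm{depth}\,U,\,n).\]
For fixed $n$ the function $e^{\kappa_n}\rho_n$ is bounded. Choose a piece
$U_n$ where it is at least half its supremum, and set
\[\eps_n=\rho_n(U_n),\qquad\xi_n=(S'_n-S_n)/\eps_n.\]
Then $0<\eps_n\to0$. Lemma~\ref{lemma:patch} gives, for every piece $U$,
\begin{equation}\label{eqn:bound}
N_n(1,U)\le C\eps_n\,e^{\kappa_n(U_n)-\kappa_n(U)}.
\end{equation}
After passing to a subsequence we are in one of two cases.

\emph{Case A: The depth of $U_n$ is bounded.} Set $Z=X$ and $\bar S=S_0$.

\emph{Case B: The $U_n$ lie in one tube and their depth tends to $\infty$.} Set
$Z=\R\times Y$ and $\bar S=\ual$. Translate $U_n$ into $[0,5]\times Y$, and
apply to both $S_n$ and $S'_n$ the gauge transformations that
Lemma~\ref{lemma:tubes} provides for $S_n$. This does not affect $N_n$.

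In both cases $S_n\to\bar S$ in $L^p_{1,\loc}(Z)$, and $\xi_n$ is bounded in
$L^p_{1,\loc}(Z)$ by \eqref{eqn:bound}. Hence $S'_n\to\bar S$ as well, and we
may assume that $\xi_n$ converges weakly to some $\xi$. By \eqref{eqn:bound},
\begin{equation}\label{eqn:growth}
\|\xi\|_{L^p_1([t,t+1]\times Y)}\le
\begin{cases}
Ce^{-\nu t}&\text{on each end of $X$, in Case A,}\\
Ce^{\nu|t|}&\text{in Case B.}
\end{cases}
\end{equation}

\medskip
\emph{Step 2: The limit is tangent to the gauge orbit.} Let $\Theta$ now denote
the monopole map over $Z$. In Case B the term $\mm$ vanishes on any given band
for large $n$, and we omit it. Over any compact subset of $Z$ we have, for
large $n$,
\[0=\eps_n\inv\bigl(\Theta(S'_n)-\Theta(S_n)\bigr)
=\int_0^1D\Theta(S_n+b\,\eps_n\xi_n)\,\xi_n\,db.\]
Since $D\Theta$ is continuous, it follows that
\begin{equation}\label{eqn:approx}
D\Theta(\bar S)\xi_n\to0\quad\text{in }L^p_\loc(Z).
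\end{equation}
Thus $D\Theta(\bar S)\xi=0$. In Case A the same argument applied to $q$ gives
$Dq(S_0)\xi=0$, and $\xi\in L^{p,w}_1$ by \eqref{eqn:growth} and the choice of
$\nu$. We now use \eqref{eqn:exact} in Case A and Lemma~\ref{lemma:liouville}
in Case B. In both cases we obtain
\[\xi=\ci_{\bar S}f,\qquad f\in L^p_{2,\loc}(Z),\]
with $f|_\hx=0$ in Case A.

\medskip
\emph{Step 3: A better gauge over $U_n$.} Let $W$ be a fixed $X_{:t}$ with
$t\ge\tau$ containing all $U_n$ in Case A, and let $W=[0,5]\times Y$ in Case B.
Let $W'$ be the closed $1$--neighbourhood of $W$. The sequence
\[(a_n,\phi_n)=\xi_n-\xi\]
tends to $0$ weakly in $L^p_{1,\loc}$, hence locally uniformly. By (F1),
$D\Theta(\bar S)$ differs from the direct sum of $d^+$ and a Dirac operator by
terms which are compact over compact sets. So \eqref{eqn:approx} implies that
$d^+a_n\to0$ in $L^p(W')$ and, by the interior elliptic estimate, that
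$\phi_n\to0$ in $L^p_1(W)$.

Solve the Dirichlet problem
\[d^*dg_n=d^*a_n\quad\text{on }W',\qquad g_n|_{\partial W'}=0.\]
Then $g_n\to0$ weakly in $L^p_2$, hence in $C^1$. The interior estimate for
$d^*+d^+$ shows that $a_n-dg_n\to0$ in $L^p_1(W)$. In Case A we subtract from
$g_n$ small multiples of fixed bump functions to arrange that $g_n|_\hx=0$;
this preserves the convergence statements. The functions $f_n=f-g_n$ are
bounded in $L^p_2(W)$, and
\[\xi_n-\ci_{\bar S}f_n=(a_n,\phi_n)+\ci_{\bar S}g_n\to0
\quad\text{in }L^p_1(W).\]
Set $u_n=\exp(-\eps_nf_n)$. Since $S'_n\to\bar S$, we obtain
\[u_n(S'_n)-S_n=\eps_n(\xi_n-\ci_{\bar S}f_n)+o(\eps_n)=o(\eps_n)
\quad\text{in }L^p_1(W).\]

We claim that this forces $\rho_n(U_n)=o(\eps_n)$. In Case A this follows from
Lemma~\ref{lemma:theta}\,(i). In Case B it is immediate if the tube is
irreducible, since no path meets $U_n$. If the tube is reducible, use
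Lemma~\ref{lemma:theta}\,(ii). Over $U_n$ we have $u_n-1=O(\eps_n)$, and
$\theta_n-1=O(\eps_n)$ by \eqref{eqn:bound}, while
$\|\Phi_n\|_{S_n,U_n}\to0$. This proves the claim, which contradicts
$\rho_n(U_n)=\eps_n>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\tilde K,\tilde V)=(X_{:m},V_m)$ with $m$ as in
Proposition~\ref{prop:inj}. Passing to a kv-pair
$(K',V')\le(\tilde K,\tilde V)$ can only shrink $\Ht$, so $\ff$ remains
injective on $\qq\inv G$ for large $\tmin$. By Proposition~\ref{prop:surj} it
maps $\qq\inv G$ onto $G\times\ur$, and by injectivity each point of
$\qq\inv G$ is one of those provided by that proposition. Hence the open set
$\qq\inv G\subset\mt$ consists of regular points, and $\ff$ restricts to a
bijective submersion $\qq\inv G\to G\times\ur$. A submersion is locally a
projection, so a bijective one is a diffeomorphism.
\end{proof}

\begin{thebibliography}{99}

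\bibitem{D}
S.~K. Donaldson.
\newblock {\em Floer Homology Groups in Yang--Mills Theory}.
\newblock Cambridge University Press, 2002.

\bibitem{DK}
S.~K. Donaldson and P.~B. Kronheimer.
\newblock {\em The Geometry of Four-Manifolds}.
\newblock Oxford University Press, 1990.

\bibitem{Fl}
A.~Floer.
\newblock Morse theory for Lagrangian intersections.
\newblock {\em J.~Differential Geometry}, 28:513--547, 1988.

\bibitem{Fr1}
K.~A. Fr{\o}yshov.
\newblock Monopoles over $4$--manifolds containing long necks, I.
\newblock {\em Geometry \& Topology}, 9:1--93, 2005.

\bibitem{Fr2}
K.~A. Fr{\o}yshov.
\newblock Monopoles over $4$--manifolds containing long necks, II.
\newblock arXiv:math/0503197.

\bibitem{Fr3}
K.~A. Fr{\o}yshov.
\newblock {\em Compactness and gluing theory for monopoles}.
\newblock Geometry \& Topology Monographs 15, 2008.

\bibitem{Gr}
L.~M. Graves.
\newblock Some mapping theorems.
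\newblock {\em Duke Math. J.}, 17:111--114, 1950.

\bibitem{HT}
M.~Hutchings and C.~H. Taubes.
\newblock Gluing pseudoholomorphic curves along branched covered cylinders II.
\newblock {\em J.~Symplectic Geom.}, 7:29--133, 2009.

\bibitem{KM}
P.~B. Kronheimer and T.~S. Mrowka.
\newblock {\em Monopoles and Three-Manifolds}.
\newblock Cambridge University Press, 2007.

\bibitem{LRS}
J.~Lin, D.~Ruberman, and N.~Saveliev.
\newblock A splitting theorem for the Seiberg--Witten invariant of a homology
  $S^1\times S^3$.
\newblock arXiv:1702.04417.

\bibitem{N}
L.~I. Nicolaescu.
\newblock {\em Notes on Seiberg--Witten theory}.
\newblock American Mathematical Society, 2000.

\bibitem{Sa}
P.~Safari.
\newblock Gluing Seiberg--Witten monopoles.
\newblock arXiv:math/0311329.

\bibitem{T}
C.~H. Taubes.
\newblock Self-dual Yang--Mills connections on non-self-dual 4-manifolds.
\newblock {\em J.~Differential Geometry}, 17:139--170, 1982.

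\bibitem{U}
K.~K. Uhlenbeck.
\newblock Connections with $L^p$ bounds on curvature.
\newblock {\em Comm. Math. Phys.}, 83:31--42, 1982.

\end{thebibliography}
\end{document}
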